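\documentclass[prl,aps,reprint,amsmath,amssymb,floatfix,nofootinbib]{revtex4-2}
\usepackage{braket}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}
\newcommand{\CZ}{\mathrm{CZ}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Maximal qudit entanglement of trapped ions with a linear number of pulses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Trapped ions offer many long-lived levels per particle, but entangling all of them is costly. The native light-shift gate of Hrmo \emph{et al.} takes $d(d-1)$ local pulses in dimension $d$ and is maximally entangling only for $d\le4$.
Here, we show theoretically that the same global controls produce the qudit controlled-$Z$ gate, and hence maximal entanglement, in every dimension with $3(d-1)$ local pulses. The levels are permuted while the motion is still displaced. For a force that acts on a single level, we prove that any scheme which closes its motional loops between local operations needs a pulse count and a duration of order $d^2$. Our count is optimal up to a constant factor and, for prime $d$, within an additive constant of the best global permutation sequence. A variant runs in time $O(d\log d)$ with a motional excursion that does not grow with $d$.
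\end{abstract}

\maketitle

The register of a quantum processor can be enlarged by using more levels of each particle. Trapped ions are well suited to this approach, with universal \emph{qudit} processing demonstrated in $^{40}$Ca$^+$~\cite{Ringbauer} and control of thirteen levels in $^{137}$Ba$^+$~\cite{Low13}. The additional levels pay off only if they can be entangled at a moderate cost. The natural benchmark in dimension $d$ is the gate $\CZ_d\ket{jk}=e^{2\pi ijk/d}\ket{jk}$. It is locally equivalent to the controlled sum and turns a product of uniform superpositions into a maximally entangled state.

Existing gates fall into two groups. In the first, one or two levels of each ion couple to the motion, and local pulses bring the other levels into play between closed phase-space loops. This group contains embedded qubit gates~\cite{Ringbauer,Mato} and the light-shift (LS) gate $G(\theta)$ of Hrmo \emph{et al.}~\cite{Hrmo}, which gives a common phase to all $\ket{jk}$ with $j\neq k$. That gate was demonstrated up to $d=5$. It stops being maximally entangling above $d=4$, and its error at the larger dimensions was attributed to its $d(d-1)$ local pulses. Kamenskikh \emph{et al.}~\cite{Kamenskikh} have since extended closed-loop echo sequences to general light shifts. In the second group, the force itself has $d$ equally spaced eigenvalues. It can be built by driving all $d-1$ transitions of a ladder at once~\cite{Low20}, or from the vector light shift within one Zeeman manifold, as DeBry \emph{et al.} recently demonstrated for $d=6$~\cite{DeBry}. A single loop then suffices, at the price of either a number of simultaneous tones that grows with $d$, or an encoding over which the light shift is linear.

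Here we obtain the interaction of the second group from the controls of the first. One pair of global LS beams and $3(d-1)$ global $\pi$ pulses implement $\CZ_d$ exactly, up to known local gates. The construction works for every $d$ and for any light shifts that distinguish one level from the rest. We also prove that its linear cost is out of reach for the first group, and that it cannot be reduced by more than a constant factor with a single-level force. These are analytical results within the Hamiltonian used in Ref.~\cite{Hrmo}, and we report no experiment or simulation.

The gate builds on the phase acquired by an oscillator that is displaced around a closed path~\cite{Milburn,Leibfried,Spiller}. Brown \emph{et al.}~\cite{Brown} showed that leaving such an oscillator entangled between operations can lower the cost of multi-qubit interactions from quadratic to linear in the number of qubits. We apply their idea to the levels of a qudit. Local pulses on a displaced oscillator are also used in echoed conditional displacements~\cite{Eickbusch}, and level-conditioned displacements have been proposed as a trapped-ion instruction~\cite{Heris}. What has to be solved here is that both ions see the same pulses, so that the two act on the mode simultaneously and their displacements need not commute.

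In the interaction frame of the gate mode, and within the Lamb-Dicke and rotating-wave approximations, the LS Hamiltonian is ($\hbar=1$)
\begin{equation}
H(t)=i\,g(t)\,(c_1F_1+c_2F_2)\,a^\dagger+\mathrm{h.c.}
\label{eq:H}
\end{equation}
Here $F_N=\sum_m f_m\ket{m}\bra{m}$ contains the real relative light shifts of ion $N$, and the complex number $c_N$ describes its illumination and its position in the travelling wave. The drive obeys $|g(t)|\le g_0$, and its phase is that of the beat note relative to the motion. Local pulses $R_m$ are $\pi$ pulses on $\ket0\leftrightarrow\ket m$. They act on both ions, leave the mode untouched, and are applied with the force switched off. We assume only that $f_m\ne f_0$ for all $m\ge1$. Durations and excursions are quoted for the \emph{reference model} $f=(1,0,\dots,0)$, $c_1=-c_2=1$, which is the operating point of Ref.~\cite{Hrmo} with $g_0=\eta\Delta_0/2$.

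We now describe the pulse sequence. The product $X=R_{d-1}\cdots R_1$ is a cyclic shift, up to known phases. Its pulses divide time into $d$ slots, and in slot $m$ the state that started in $\ket m$ occupies level $0$. We call this a \emph{sweep}, and drive the mode resonantly in every slot with a real signed pulse area $x_m$. For any real numbers $u_j$ with $\sum_ju_j=0$ we choose
\begin{equation}
x_m=y_m-y_{m+1},\qquad y_m=\frac{1}{f_0-f_m}\sum_{j\ge m}u_j ,
\label{eq:areas}
\end{equation}
with $y_0=y_d=0$. In the reference model this is simply $x_m=u_m$. The sweep then displaces the mode by $A_{jk}=c_1u_j+c_2u_k$ for the input $\ket{jk}$, as if the force had eigenvalues $u_j$. It also produces an unwanted phase $W_{jk}$, which depends on the order of the slots and on the ion spacing.

The gate consists of three sweeps, run forwards, backwards and forwards. We set their drive phases and durations so that the displacements are multiplied by
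\begin{equation}
\beta_1=1,\qquad \beta_2=-1+i\sigma,\qquad \beta_3=-i\sigma ,
\label{eq:triangle}
\end{equation}
with $\sigma=\pm1$. These are the sides of a right triangle, so the motion returns to its initial state. Running a sweep backwards reverses $W_{jk}$, and the total unwanted phase is $(|\beta_1|^2-|\beta_2|^2+|\beta_3|^2)W_{jk}$. It vanishes by Pythagoras' theorem. Whatever the motional state, the sequence therefore acts as $(X\otimes X)\,T_\sigma(u)$, where
\begin{equation}
T_\sigma(u)\ket{jk}=\exp\!\big(i\sigma|c_1u_j+c_2u_k|^2\big)\ket{jk}.
\label{eq:T}
\end{equation}
The shift $X$ only relabels the levels. The derivation is given in Appendix~A.

The entangling part of Eq.~\eqref{eq:T} is $2\sigma\mu\,u_ju_k$ with $\mu=\re(c_1^*c_2)$. For any $\mu\neq0$, the choice
\begin{equation}
u_j=\sqrt{\frac{\pi}{d|\mu|}}\Big(j-\frac{d-1}{2}\Big),\qquad\sigma=\operatorname{sgn}\mu
\label{eq:u}
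\end{equation}
gives $\CZ_d$ up to local phases. In the reference model,
\begin{equation}
T\ket{jk}=e^{-i\pi(j-k)^2/d}\ket{jk}.
\label{eq:chirp}
\end{equation}
The uniform product state is mapped to a state with $d$ equal Schmidt coefficients in every dimension. For $d=5$ this takes $12$ local pulses, where Ref.~\cite{Hrmo} uses $20$ and reaches the coefficients $(3,2,2,2,2)/5$.

Each area $x_m$ can be set at constant intensity by reversing the sign of the force once within its slot. All slots of a sweep then have equal length, and every state spends the same illuminated time in level $0$. Static light shifts thus cancel whenever they are equal on the levels $m\ge1$, as in Ref.~\cite{Hrmo}. In the reference model all timings follow from the single calibrated number $g_0$, and the force is on for a total time
\begin{equation}
g_0t_\mathrm{g}=\tfrac{2+\sqrt2}{2}\sqrt{\pi d}\,(d-1)\approx3.03\sqrt d\,(d-1).
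\label{eq:time}
\end{equation}

We next compare this cost with what any other sequence could achieve when the force acts on a single level, $f=(1,0,\dots,0)$, with $|c_N|\le1$. We call a diagonal gate maximally entangling if its $d\times d$ matrix of phase factors has orthogonal rows, as is the case for $\CZ_d$. Consider first \emph{closed-loop} sequences, in which the motion is disentangled whenever a local operation is applied. Even with individual addressing and arbitrary local unitaries, reaching such a gate with process fidelity $\mathcal F$ requires a number of loops $n$ and a force time $t_\mathrm{g}$ with
\begin{equation}
\begin{aligned}
n&\ge\tfrac12\big(d^2\sqrt{\mathcal F}-d^{3/2}\big),\\
g_0t_\mathrm{g}&\ge\sqrt{\pi/2}\,\big(d^2\sqrt{\mathcal F}-d^{3/2}\big).
\end{aligned}
\label{eq:closed}
\end{equation}
The $n$ loops are separated by at least $n-1$ local operations. The three-sweep gate therefore uses fewer local operations than every exact closed-loop sequence for $d\ge9$, and less force time for $d\ge11$, see Table~\ref{tab:cost}. The same argument shows that $\CZ_d$ needs at least $(d^2-d^{3/2})/8$ embedded M{\o}lmer-S{\o}rensen gates, or $(d-\sqrt d)/2$ applications of $G(\theta)$.

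\begin{table}[t]
\caption{\textbf{Cost of one gate.} $G(\theta)$ is not maximally entangling in these dimensions. The closed-loop rows are the lower bounds of Eq.~\eqref{eq:closed} at $\mathcal F=1$, and count an arbitrary local unitary as one operation.}
\label{tab:cost}
\begin{ruledtabular}
\begin{tabular}{lccccc}
Dimension $d$ & 5 & 7 & 9 & 13 & 25\\
\hline
\multicolumn{6}{l}{\emph{Local operations}}\\
$G(\theta)$ as in Ref.~\cite{Hrmo} & 20 & 42 & 72 & 156 & 600\\
$\CZ_d$, closed loops, at least & 6 & 15 & 26 & 61 & 249\\
$\CZ_d$, three sweeps & 12 & 18 & 24 & 36 & 72\\
\hline
\multicolumn{6}{l}{\emph{Force time $g_0t_\mathrm{g}$}}\\
$\CZ_d$, closed loops, at least & 17 & 38 & 67 & 153 & 626\\
$\CZ_d$, three sweeps & 27 & 48 & 73 & 131 & 363
\end{tabular}
\end{ruledtabular}
\end{table}

When open trajectories are allowed, an exact maximally entangling gate still obeys three bounds.
(i) With arbitrary local unitaries, it needs at least $d-2$ local operations.
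(ii) If the local operations are permutations, it needs $g_0t_\mathrm{g}\ge\sqrt{d^2-d^{3/2}}$.
(iii) If the permutations and the force are global and $d$ is prime, $\CZ_d$ needs at least $3d-30$ local operations.
Our count of $3d-3$ thus has the optimal order in general, and the optimal leading coefficient in the setting of (iii). All bounds are proved in Appendix~C.

The three-sweep gate displaces the mode by an amount of order $\sqrt d$. This growth can be avoided by treating one binary digit of $j$ at a time. In Appendix~B we construct $\CZ_d$ in the reference model with $6r(d-1)$ local pulses, where $r=\lceil\log_2d\,\rceil$, and
\begin{equation}
g_0t_\mathrm{g}\le8.6\,rd,\qquad|\alpha(t)|\le4.3
\label{eq:bounded}
\end{equation}
for the displacement $\alpha(t)$ of every basis state. This duration is within a logarithmic factor of bound (ii), although the constants make the variant mainly of asymptotic interest.

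We furthermore evaluate the response to noise in Appendix~D. In a Zeeman encoding, two additional radio-frequency pulses cancel static magnetic-field and laser-frequency offsets in the limit of short pulses. The main price of the gate is its motional excursion. At $d=5$ the corners of the triangle add $2.5$ phonons on average, while the loops of $G(\pi)$ add at most one. We therefore expect a higher sensitivity to heating and motional dephasing, and we do not claim that the fidelities of Ref.~\cite{Hrmo} would be exceeded in the same apparatus. The local pulses must also be insensitive to the displaced mode, which calls for a beam perpendicular to it, in place of the axial beam used there.

We have shown that a force which distinguishes only one level can maximally entangle two qudits of any dimension with a linear number of global pulses. The quadratic cost of earlier schemes with such a force comes from closing the motional loop before each local operation. Since $u$ in Eq.~\eqref{eq:T} is arbitrary, the method is also programmable. By spectral decomposition, any diagonal gate whose matrix of phases is symmetric and of rank $\rho$ is obtained from $\rho$ triangles, up to local phases, through timing and drive phase alone.

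\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}

\begin{center}
{\bf\large Appendix\\ Maximal qudit entanglement of trapped ions with a linear number of pulses}
\end{center}

\section{A. Gate action in arbitrary dimension}

In this section we derive Eqs.~\eqref{eq:T}--\eqref{eq:time}. We label each \emph{state} by the \emph{level} in which it starts, and write $\ell(j,t)$ for the level that state $j$ occupies at time $t$. Every local pulse is a permutation with phases. The full evolution is therefore the product of all local pulses times an operator that is diagonal in the state labels. For the input $\ket{jk}$, this operator is generated by $i(za^\dagger-z^*a)$ with
\[
z(t)=g(t)\big[c_1f_{\ell(j,t)}+c_2f_{\ell(k,t)}\big].
\]
The displacement operators $D(\alpha)=\exp(\alpha a^\dagger-\alpha^*a)$ obey $D(\alpha')D(\alpha)=e^{i\im(\alpha'\alpha^*)}D(\alpha+\alpha')$. The exact propagator is thus
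\begin{equation}
e^{i\Phi}D\Big(\int z\,dt\Big),\qquad\Phi=\iint_{s<t}\im\big[z(t)z(s)^*\big]\,ds\,dt .
\label{eq:prop}
\end{equation}

\emph{One sweep.} Slot $m$ follows the pulses $R_1,\dots,R_m$. By induction on $m$, state $j$ then occupies level $j$ if $m<j$, level $0$ if $m=j$, and level $j+1$ if $m>j$. The last slot corresponds to the cyclic shift. Let $g(t)=x(t)$ be real, with integral $x_m$ over slot $m$. Equation~\eqref{eq:areas} gives $\sum_{m<j}x_m=-y_j$ and $\sum_{m>j}x_m=y_{j+1}$, so
\begin{equation}
\int x(t)f_{\ell(j,t)}\,dt=-f_jy_j+f_0(y_j-y_{j+1})+f_{j+1}y_{j+1}
=(f_0-f_j)y_j-(f_0-f_{j+1})y_{j+1}=u_j .
\end{equation}
For $j=0$ the last step uses $\sum_ju_j=0$, and for $j=d-1$ the terms with $y_d$ are absent. In the reference model, $x_m=u_m$ gives the same result without any condition on $\sum_j u_j$. The sweep therefore produces $e^{iW_{jk}}D(A_{jk})$, where $W_{jk}$ is the value of $\Phi$ in Eq.~\eqref{eq:prop}.

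Multiplying the drive by $\beta/|\beta|$ and stretching time by $|\beta|$ multiplies the displacement by $\beta$ and the phase by $|\beta|^2$. A backward sweep uses the pulses $R_{d-1}^\dagger,\dots,R_1^\dagger$ and the time-reversed waveform, and so reverses $z(t)$ in time. This preserves $\int z\,dt$. It changes the sign of $\Phi$, because the integrand in Eq.~\eqref{eq:prop} is antisymmetric in $s$ and $t$.

\emph{Three sweeps.} Dropping the indices $jk$, the sequence of Eq.~\eqref{eq:triangle} gives
\begin{equation}
e^{i(1-2+1)W}D(-i\sigma A)\,D\big((-1+i\sigma)A\big)\,D(A)
=e^{i\sigma|A|^2}D(-i\sigma A)D(i\sigma A)=e^{i\sigma|A|^2}.
\end{equation}
The $3(d-1)$ local pulses multiply to $XX^\dagger X=X$, which proves Eq.~\eqref{eq:T}. The order backwards, forwards, backwards gives the same diagonal gate and undoes the shift, so triangles can be concatenated. With Eq.~\eqref{eq:u}, the cross term in $\sigma|A_{jk}|^2$ is $(2\pi/d)(j-\frac{d-1}2)(k-\frac{d-1}2)$. This equals $2\pi jk/d$ plus terms that depend on only one index.

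\emph{Timing.} Let $\tau=\max_m|x_m|/g_0$. In slot $m$ we set $x(t)=+g_0$ for a time $(\tau+x_m/g_0)/2$, and $x(t)=-g_0$ for the rest of the time $\tau$. Over the three sweeps, each state is illuminated in level $0$ for a time $(2+\sqrt2)\tau$. A static light shift that takes one value on level $0$ and another on all remaining levels thus gives a global phase, even if these values differ between the ions. Any further differences between the static shifts give only local phases.

In the reference model $g_0\tau=u_{\max}=\max_j|u_j|$. The contribution of each ion to $\alpha(t)$ follows a closed path of length $(2+\sqrt2)u_{\max}$, and so stays within half that distance of the origin. Hence
\begin{equation}
g_0t_\mathrm{g}=(2+\sqrt2)\,d\,u_{\max},\qquad|\alpha(t)|\le(2+\sqrt2)\,u_{\max}.
\label{eq:cost}
\end{equation}
Inserting $u_{\max}=\sqrt{\pi/d}\,(d-1)/2$ yields Eq.~\eqref{eq:time}.

\emph{Entanglement.} A diagonal gate with phase factors $M_{jk}$ maps the uniform product state to $d^{-1}\sum_{jk}M_{jk}\ket{jk}$, whose reduced state is $MM^\dagger/d^2$. The output is maximally entangled exactly when $MM^\dagger=d\,\openone$, which holds for $M_{jk}=e^{2\pi ijk/d}$. For comparison, closed loops and global permutations in the reference model give $M_{jk}=1$ for all $j\neq k$, up to local phases. Any two rows then have an overlap of modulus at least $d-4$, so no choice of loops passes the limit $d=4$ found in Ref.~\cite{Hrmo}.

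\section{B. Gate action with bounded excursion}

We work in the reference model, where the entangling phase of $T_\sigma(u)$ is $-2\sigma u_ju_k$. Write $j=\sum_{l=0}^{r-1}2^lj_l$ with $j_l\in\{0,1\}$. Let $p_l(j)=j_l-\frac12$, and let $q_l(j)\in[-\frac12,\frac12]$ be $2^lj/(2d)$ minus a nearest integer. Since the digits are integers,
\begin{equation}
\sum_l\big[j_l\,q_l(k)+q_l(j)\,k_l\big]\equiv\frac{jk}{2d}+\frac{jk}{2d}=\frac{jk}{d}\pmod 1 .
\label{eq:digits}
\end{equation}
Define $u_l^\pm=\sqrt{\pi/2}\,(p_l\pm q_l)$. The pair of triangles $T_{-1}(u_l^+)\,T_{+1}(u_l^-)$ has the entangling phase
\begin{equation}
2u_l^+(j)u_l^+(k)-2u_l^-(j)u_l^-(k)=2\pi\big[p_l(j)q_l(k)+q_l(j)p_l(k)\big].
\end{equation}
Replacing $p_l(j)$ by $j_l$ changes only local phases. By Eq.~\eqref{eq:digits}, the product over all $l$ is therefore $\CZ_d$ up to local phases. There are $2r$ triangles with $u_{\max}\le\sqrt{\pi/2}$, and their shifts cancel in pairs. Equation~\eqref{eq:cost} then gives Eq.~\eqref{eq:bounded}.

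\section{C. Computing the lower bounds}

Throughout this section the force couples through the projector $P=\ket0\bra0$. Except in bound (iii), the ions may have independent drives with $|g_N(t)|\le g_0$. The target is a diagonal gate $Z_M$ with $|M_{jk}|=1$ and $MM^\dagger=d\,\openone$, up to local gates. Since $M$ has operator norm $\sqrt d$, all single-qudit unitaries $V,V'$ satisfy
\begin{equation}
\big|\Tr[Z_M^\dagger(V\otimes V')]\big|=\Big|\sum_{jk}M_{jk}^*V_{jj}V'_{kk}\Big|\le d^{3/2}.
\label{eq:lindsey}
\end{equation}
This is the standard spectral bound for Hadamard matrices, known as Lindsey's lemma.

\emph{Closed loops.} We use a hybrid argument of the kind familiar from query complexity~\cite{BBBV}. Consider a force interval of length $\tau$ between two local operations, in which the paths $\alpha_N(t)=\int_0^tg_N\,ds$ close. By Eq.~\eqref{eq:prop}, it acts as a local gate times $K=\exp(i\Theta P\otimes P)$, with
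\begin{equation}
\Theta=\im\int(\dot\alpha_1\alpha_2^*+\dot\alpha_2\alpha_1^*)\,dt=2\im\int\dot\alpha_1(\alpha_2-\bar\alpha_2)^*\,dt ,
\end{equation}
where $\bar\alpha_2$ is the time average of $\alpha_2$. Wirtinger's inequality for a closed path states that $\|\alpha_2-\bar\alpha_2\|_{L^2}\le(\tau/2\pi)\|\dot\alpha_2\|_{L^2}$. Together with the Cauchy-Schwarz inequality it gives $|\Theta|\le(g_0\tau)^2/\pi$. In trace norm,
\begin{equation}
\|K-\openone\|_1=|e^{i\Theta}-1|\le\min\big(2,\sqrt{2|\Theta|}\big)\le\min\big(2,\sqrt{2/\pi}\,g_0\tau\big).
\end{equation}
The whole sequence is $U=L_nK_n\cdots L_1K_1L_0$ with local unitaries $L_i$. Removing the $K_i$ one at a time gives $\|U-L_n\cdots L_0\|_1\le\sum_i\|K_i-\openone\|_1$. With $\mathcal F=|\Tr(Z_M^\dagger U)|^2/d^4$ and Eq.~\eqref{eq:lindsey},
\begin{equation}
d^2\sqrt{\mathcal F}-d^{3/2}\le\sum_i\|K_i-\openone\|_1\le\min\big(2n,\sqrt{2/\pi}\,g_0t_\mathrm{g}\big),
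\end{equation}
which is Eq.~\eqref{eq:closed}. More generally, $\|K-\openone\|_1\le2\nu$ for any gate that is the identity outside a subspace of dimension $\nu$. Up to local gates, $\nu=4$ for an embedded M{\o}lmer-S{\o}rensen gate and $\nu=d$ for $G(\theta)$, which gives the two counts in the main text.

At $\mathcal F=1$, the three-sweep gate needs fewer local operations than this bound allows when $d-\sqrt d>6-4/d$, which holds for $d\ge9$. It needs less force time when $d>(1+\sqrt2)(\sqrt d+1)$, which holds for $d\ge11$.

\emph{Bound (i).} Suppose there are $n\le d-2$ force intervals separated by local unitaries. In the frame of these unitaries, ion 1 couples to the mode in interval $i$ through a rank-one projector $\ket{v_i}\bra{v_i}$. The vectors orthogonal to all $v_i$ form a subspace of dimension at least two. It contains a state $\psi$ with at least two nonzero components in the basis in which the target is diagonal. An ion prepared in $\psi$ never feels the force and stays in a pure state. However, $Z_M$ maps the product of $\psi$ and the uniform superposition to $\sum_j\psi_j\ket j\ket{h_j}$, where the normalized rows $h_j$ of $M$ are orthonormal. This state is entangled, a contradiction. Hence $n\ge d-1$, and at least $d-2$ local operations separate the intervals.

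\emph{Bound (ii).} Let $I_{N,j}$ be the set of times at which the force is on and state $j$ of ion $N$ occupies level $0$. By Eq.~\eqref{eq:prop}, the phase of $\ket{jk}$ is a sum of local terms and
\begin{equation}
\Theta_{jk}=\int_{I_{1,j}}\!ds\int_{I_{2,k}}\!dt\;\operatorname{sgn}(t-s)\,\im\big[g_2(t)g_1(s)^*\big].
\label{eq:cross}
\end{equation}
Thus $|\Theta_{jk}|\le g_0^2|I_{1,j}||I_{2,k}|$, and $\sum_j|I_{N,j}|=t_\mathrm{g}$. Local phases preserve the orthogonality of rows, so Eq.~\eqref{eq:lindsey} gives $|\sum_{jk}e^{i\Theta_{jk}}|\le d^{3/2}$. It follows that
\begin{equation}
d^2-d^{3/2}\le\sum_{jk}|e^{i\Theta_{jk}}-1|\le\sum_{jk}|\Theta_{jk}|\le(g_0t_\mathrm{g})^2 .
\end{equation}

\emph{Bound (iii).} The claim is empty for $d=2$, so let $d$ be an odd prime. The controls are now global, $g_N=c_Ng$, and we write $c=c_1^*c_2$. A \emph{visit} of state $j$ is a maximal time interval that it spends in level $0$, and its \emph{kick} is the integral of $g$ over that interval. The final displacement must not depend on the input. The kicks of every state therefore sum to the same number $\gamma$.

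We represent each state with at most two visits by a \emph{chord}, namely two kicks $\alpha_j$ and $\gamma-\alpha_j$ at times $s_j<t_j$. A single visit is split into two halves. If a state is never visited, then $\gamma=0$ and we append two consecutive empty kicks at the end. Visits of different states do not overlap, so all endpoints are distinct and ordered. For $j\ne k$, Eq.~\eqref{eq:cross} has four terms, one for each pair of kicks. Their part that is bilinear in $\alpha_j$ and $\alpha_k$ is $\chi\im(c\,\alpha_k\alpha_j^*)$, where
\[
\chi=\begin{cases}
+2&\text{if }s_j<s_k<t_j<t_k,\\
-2&\text{if }s_k<s_j<t_k<t_j,\\
0&\text{if the chords are nested or disjoint.}
\end{cases}
\]
Each remaining term depends on at most one of $\alpha_j$ and $\alpha_k$, with a coefficient fixed by the order of the four kicks.

Take four distinct states $j,j',k,k'$ such that all four pairs in $\{j,j'\}\times\{k,k'\}$ have their kicks in the same order. The double difference $\Theta_{jk}-\Theta_{j'k}-\Theta_{jk'}+\Theta_{j'k'}$ removes the remaining terms and all local phases. If the gate is $\CZ_d$, then
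\begin{equation}
\chi\im\big[c\,(\alpha_k-\alpha_{k'})(\alpha_j-\alpha_{j'})^*\big]\equiv\frac{2\pi}{d}(j-j')(k-k')\pmod{2\pi}.
\label{eq:dd}
\end{equation}
The right side is nonzero modulo $2\pi$ because $d$ is prime. This excludes two configurations:
\begin{itemize}
\item[(a)] two chords that both end before two other chords begin;
\item[(b)] two chords that both enclose two other chords.
\end{itemize}
We claim that it also excludes
\begin{itemize}
\item[(c)] eight chords that cross pairwise.
\end{itemize}
To see this, order the eight states $l_1,\dots,l_8$ by their first kicks. For $i=1,\dots,4$ put $e_i=\alpha_{l_{2i}}-\alpha_{l_{2i-1}}$ and $m_i=l_{2i}-l_{2i-1}\not\equiv0\pmod d$. For $i<i'$, apply Eq.~\eqref{eq:dd} with pair $i$ on ion 1 and pair $i'$ on ion 2, and again with the ions exchanged. Adding the two relations gives
\begin{equation}
4\re(c)\,\im(e_{i'}e_i^*)=\frac{2\pi}{d}N_{ii'},\qquad N_{ii'}\in\mathbb Z,\quad N_{ii'}\equiv2m_im_{i'}\pmod d .
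\end{equation}
The quantities $\im(e_{i'}e_i^*)$ are determinants of pairs of plane vectors. They obey the Pl\"ucker identity, so $N_{12}N_{34}-N_{13}N_{24}+N_{14}N_{23}=0$. Modulo $d$ this reads $4m_1m_2m_3m_4\equiv0$, which is impossible for an odd prime.

It remains to count the chords, and we may assume that there are at least two. Let $t^*$ be the second smallest right endpoint. Exactly one chord ends before $t^*$, and by (a) at most one begins after it. All other chords contain $t^*$, so any two of them are nested or crossing. List their right endpoints in the order of their left endpoints. By (b) this list has no decreasing subsequence of length 4, and by (c) it has no increasing subsequence of length 8. The Erd\H{o}s-Szekeres theorem~\cite{ES} limits such a list to $3\times7=21$ entries. At most $23$ states therefore have two or fewer visits.

States with at most one visit have pairwise disjoint chords, so by (a) there are at most three of them. The total number of visits is thus at least $3d-23-3-3=3d-29$. Consecutive visits are separated by a local operation, which proves the bound $3d-30$.

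\section{D. Error model}

We consider the reference model and treat the local pulses as instantaneous. Spectator modes, terms beyond the approximations of Eq.~\eqref{eq:H}, and detuning errors during the local pulses are not included.

\emph{Static level shifts.} Let level $m$ have an unknown energy offset $\epsilon_m$ that is constant during the gate. Suppose that each level $m\ge1$ has a mirror level $\bar m$, which feels no force and can be coupled to level $0$, and that $\epsilon_m+\epsilon_{\bar m}=2\bar\epsilon$ is independent of $m$. This holds for linear Zeeman shifts together with a common laser detuning, if $\bar m$ has the opposite magnetic quantum number. An example with $d=5$ is given by the $m_J=\pm\frac12,\pm\frac32$ levels of $D_{5/2}$. All mirror levels are exchanged by one radio-frequency $\pi$ pulse, as in the echo of Ref.~\cite{DeBry}.

We apply this pulse before the middle sweep and its inverse after it. The middle sweep is run on the mirrored levels, with each slot padded by idle time from $\sqrt2\tau$ to $2\tau$. The force is unchanged. Each state now spends $4\tau$ in level $0$. For each of the other $d-1$ slots, it spends $2\tau$ in some level and $2\tau$ in the mirror of that level. The accumulated phase $4\tau[\epsilon_0+(d-1)\bar\epsilon]$ is the same for all states.

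\emph{Force amplitude.} A constant relative error $\varepsilon$ in the force leaves the triangle closed, and multiplies the phase in Eq.~\eqref{eq:chirp} by $(1+\varepsilon)^2$. For independent copies $\phi,\phi'$ of a random phase, $|\mathbb E\,e^{i\phi}|^2=\mathbb E\cos(\phi-\phi')\ge1-\operatorname{Var}\phi$. For uniform $j$ and $k$ we have $\mathbb E(j-k)^2=(d^2-1)/6$ and $\mathbb E(j-k)^4=(d^2-1)(2d^2-3)/30$. Hence
\begin{equation}
1-\mathcal F\le(2\varepsilon+\varepsilon^2)^2\,\frac{\pi^2(d^2-1)(7d^2-13)}{180\,d^2},
\end{equation}
which is below $3.5\times10^{-3}$ for $d=5$ and $|\varepsilon|=1\%$.

\emph{Markovian noise.} A collapse operator $L$ with rate $\Gamma$ changes the fidelity, to first order, through a non-negative jump term and a no-jump term $-\Gamma\int\langle L^\dagger L\rangle dt$. The expectation is taken in the ideal evolution of a maximally mixed input. The first-order infidelity is therefore at most $\Gamma\int\langle L^\dagger L\rangle dt$.

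For bounded internal operators, such as decay of the metastable levels, this is $O(\Gamma t_\mathrm{g})$. For heating ($L=a,a^\dagger$) and motional dephasing ($L=a^\dagger a$) it also depends on the excursion. At the corners of the three-sweep gate the mean added phonon number is $\mathbb E(u_j-u_k)^2=\pi(d^2-1)/(6d)$. In the variant of Appendix~B the excursion is bounded, so for a fixed initial thermal state all of these first-order errors are $O(d\log d)$. We claim no advantage over closed loops with respect to motional noise. The proven gains are in the number of local operations and in the duration.

\end{document}
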